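\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem,fullpage,tikz}
\usepackage[colorlinks=true]{hyperref}
\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bk}{\bar\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\DeclareMathOperator{\sech}{sech}

\title{Prescribing the stability transitions of NLS action ground-states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
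\maketitle

\begin{abstract}
We ask which patterns of orbital stability the action ground-states of the pure power nonlinear Schr\"odinger equation can display as the frequency varies. For every $L^2$-subcritical power, the cubic one included, and any frequencies $0<\lambda_1<\dots<\lambda_{2m}$, we construct a non-compact metric graph on which the ground-state is unique at every frequency and changes stability exactly at the $\lambda_j$. The same can be achieved, in any compact range of frequencies, for the cubic equation on a bounded planar domain with Neumann conditions.

In the opposite direction, we prove that for $p\ge100$ the minimizers of the action on the Nehari manifold are unstable at every frequency, on every non-compact graph with finitely many edges.
\end{abstract}

\section{Introduction}

Let $\G$ be a connected metric graph. This paper concerns the equation
\begin{equation}\label{NLS}\tag{NLS}
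i\partial_tv+\partial^2_{xx}v+|v|^{p-2}v=0,\qquad v:\R\times\G\to\C,\quad p>2,
\end{equation}
with continuity and Kirchhoff conditions at the vertices. A standing wave $e^{i\lambda t}u(x)$ of frequency $\lambda>0$ solves \eqref{NLS} when $-u''+\lambda u=|u|^{p-2}u$, that is, when $u\in H^1(\G)$ is a critical point of the action
\[
S_\lambda(u)=\frac12\int_\G\left(|u'|^2+\lambda|u|^2\right)dx-\frac1p\int_\G|u|^p\,dx .
\]
Nonzero critical points are called \emph{bound-states}.

\begin{definition}
An \emph{action ground-state} is a bound-state whose action is least among the bound-states of the same frequency. A \emph{Nehari minimizer} is a minimizer of $S_\lambda$ on $\{u\ne0:\langle S_\lambda'(u),u\rangle=0\}$.

A bound-state $u$ is \emph{orbitally stable} if, for each $\eps>0$, all solutions of \eqref{NLS} starting close enough to $u$ in $H^1$ remain for all $t>0$ within distance $\eps$ of $\{e^{i\vartheta}u:\vartheta\in\R\}$. Otherwise it is \emph{unstable}.
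\end{definition}

This notion of ground-state is the one used in \cite{ACT3}. When Nehari minimizers exist, they are exactly the action ground-states; see \cite{DDGS} for a comparison of the two notions.

On the line, scaling makes the frequency irrelevant: the ground-state is stable for $p<6$ and unstable for $p\ge6$. On a graph this is no longer so. Noja and Pelinovsky \cite{NP} showed that, for $p=6$, the mass of the ground-state on the tadpole graph has a turning point. Agostinho, Correia and Tavares \cite{ACT1,ACT3} treated the $\mathcal T$-graph and discovered \emph{stability transitions}: on both graphs, for $p\ne6$ close to $6$, the ground-state changes stability at least twice as $\lambda$ increases. They suggest that the shape of the domain could be used to influence which frequencies are observable, and they note that no such transitions were known on bounded Euclidean domains.

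A related phenomenon is the non-uniqueness of energy ground-states of prescribed mass. It occurs on specially designed graphs for each $p\in(2,6)$ \cite{DST}, and, for slightly subcritical powers, on wide classes of graphs \cite{D} and on polygons with Neumann conditions \cite{DSTe}. It does not occur on an interval for $p$ near $2$ \cite{DG}, nor for subcritical powers in a ball with Dirichlet conditions \cite{NTV}. To our knowledge, no example was known of a family of unique ground-states on a graph with more than two changes of stability, or with a change of stability for the cubic equation.

\medskip
Our first main result is that, for every subcritical power, both the number and the position of the transitions can be chosen freely.

\begin{theorem}\label{thm:graph}
Let $2<p<6$, $m\ge1$ and $0<\lambda_1<\dots<\lambda_{2m}$. There exists a non-compact metric graph $\G$ with finitely many edges such that:
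\begin{enumerate}
\item for every $\lambda>0$ there is, up to a phase, exactly one action ground-state $u^\lambda$; it is positive and non-degenerate;
\item the mass $\Theta(\lambda)=\|u^\lambda\|_{L^2}^2$ is real-analytic, its critical points are exactly $\lambda_1,\dots,\lambda_{2m}$, and $\Theta''(\lambda_j)\ne0$;
\item $u^\lambda$ is orbitally unstable for $\lambda\in\bigcup_{j=1}^m(\lambda_{2j-1},\lambda_{2j})$ and orbitally stable for $\lambda\notin\bigcup_{j=1}^m[\lambda_{2j-1},\lambda_{2j}]$.
\end{enumerate}
The same conclusions hold on a graph $\widehat\G$ with one periodic end, on which $u^\lambda$ is a Nehari minimizer for every $\lambda>0$.
\end{theorem}

The phenomenon is not confined to graphs.

\begin{theorem}\label{thm:domain}
Let $0<\lambda_1<\dots<\lambda_{2m}$ and let $\Lambda\subset(0,\infty)$ be a compact interval containing them. There exists a bounded, simply connected Lipschitz domain $\Omega\subset\R^2$ such that, for
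\[
i\partial_tv+\Delta v+|v|^2v=0\ \text{ in }\Omega,\qquad \partial_\nu v=0\ \text{ on }\partial\Omega,
\]
conclusions 1--3 of Theorem \ref{thm:graph} hold for all $\lambda\in\Lambda$. These ground-states are Nehari minimizers.
\end{theorem}

For large powers, the situation is rigid. It is shown in \cite{ACT3} that, on the $\mathcal T$ and tadpole graphs and for $\lambda$ in a compact set, ground-states are unstable once $p$ is large enough. Our last result gives an explicit exponent which depends neither on the frequency nor on the graph.

\begin{theorem}\label{thm:large}
Let $p\ge100$ and let $\G$ be any non-compact metric graph with finitely many edges. For every $\lambda>0$, every Nehari minimizer is orbitally unstable.
\end{theorem}

No uniqueness or non-degeneracy is assumed here. The theorem applies to the ground-states of the $\mathcal T$ and tadpole graphs, which are Nehari minimizers \cite[Section 4]{ACT3}.

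\medskip
\noindent The proof of Theorem \ref{thm:graph} has three steps.
\begin{enumerate}
\item We study the equation $-(Au')'+\lambda u=u^{p-1}$ on the half-line. For $A(y)=y^{(6-p)/2}$, it is the radial equation in the (possibly fractional) dimension $4/(p-2)$, in which the given power is $L^2$-critical. The mass is then independent of $\lambda$.
\item We perturb this coefficient. To first order, the slope of the mass responds through a convolution in $\log\lambda$, and this operator has dense range. Hence any sign pattern can be produced. We then let the dimension drift slowly to $1$ near both ends of the half-line.
\item We approximate $A$, in the sense of homogenization, by a coefficient taking only the values $1$ and $W^2$, with $W\in\mathbb N$. Such a coefficient describes a chain of single and $W$-fold edges (Figure \ref{fig}). A finite-dimensional topological argument puts the transitions exactly in place.
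\end{enumerate}
Turning an approximate construction into an exact one by means of a stable finite-dimensional family is an idea of Colin de Verdi\`ere \cite{CdV}, who used it to prescribe eigenvalues of the Laplacian.

\begin{figure}[h]\centering
\begin{tikzpicture}
\draw (0,0)--(2,0) (2,0)--(7.4,0);
\foreach \a/\b in {2.8/3.2,3.9/4.5,5/5.8,6.1/7.1}
{\draw (\a,0) to[bend left=60] (\b,0); \draw (\a,0) to[bend right=60] (\b,0);
\fill (\a,0) circle(1.5pt) (\b,0) circle(1.5pt);}
\fill (0,0) circle(1.5pt) (7.4,0) circle(1.5pt);
\foreach \h in {-0.6,0,0.6}{\draw (7.4,0)--(10,\h) node[right]{$\infty$};}
\end{tikzpicture}
\caption{The shape of the graphs in Theorem \ref{thm:graph}, drawn with $W=3$.}\label{fig}
\end{figure}

\begin{remark}
On a graph with half-lines, Theorem \ref{thm:graph} cannot hold with Nehari minimizers in place of action ground-states: their intervals of instability satisfy a universal bound (Remark \ref{rem:ratio}). This is why two graphs appear in the statement. We do not decide which patterns occur for $6\le p<100$, nor the stability at the frequencies $\lambda_j$ themselves. The exponent $100$ is not claimed to be optimal.
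\end{remark}

The paper is organized as follows. Section \ref{sec:GSS} recalls the stability criterion. Section \ref{sec:half} develops a perturbation theory for the problem on the half-line, which is used in Section \ref{sec:design} to construct the coefficients. Theorems \ref{thm:graph}, \ref{thm:domain} and \ref{thm:large} are proved in Sections \ref{sec:graph}, \ref{sec:domain} and \ref{sec:large}, respectively.

\section{Grillakis-Shatah-Strauss theory}\label{sec:GSS}

Throughout the paper, $q=p-2$, $f(s)=s^2/2-s^p/p$, and
\[
\varphi(x)=\left(\frac p2\right)^{1/q}\sech^{2/q}\left(\frac{qx}2\right),\qquad N_0=\int_0^\infty\varphi^p\,dx .
\]
Thus $\varphi$ is the soliton on the line at frequency $1$. We use the following conditions.
\begin{enumerate}
\item[$(A_1)$] The equation is locally well-posed in $H^1$, with conservation of mass and energy.
\item[$(A_2)$] $\lambda\mapsto u^\lambda\in H^1$ is a $C^1$ curve of positive bound-states.
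\item[$(A_3)$] $L_+=-\Delta+\lambda-(p-1)(u^\lambda)^q$ has one simple negative eigenvalue, and the rest of its spectrum is positive and bounded away from zero.
\end{enumerate}
Condition $(A_3)$ is what we mean by non-degeneracy. The corresponding condition on $L_-=-\Delta+\lambda-(u^\lambda)^q$ is automatic here, because $u^\lambda$ is a positive element of its kernel and $0$ lies below the essential spectrum.

\begin{theorem}[{\cite[Theorems 2 and 3]{GSS}}]\label{thm:GSS}
Assume $(A_1)$--$(A_3)$ and let $\Theta(\lambda)=\|u^\lambda\|_{L^2}^2$. Then $u^\lambda$ is orbitally stable if $\Theta'(\lambda)>0$ and orbitally unstable if $\Theta'(\lambda)<0$.
\end{theorem}

On graphs with finitely many edges, $(A_1)$ is proved in \cite{CFN}. In our two other settings it follows from the energy method of \cite[Chapter 3]{Caz}, once uniqueness is known. On $\widehat\G$, uniqueness comes from Gronwall's lemma in $L^2$, since $H^1\subset L^\infty$. For the planar cubic equation it comes from the argument of \cite[Section 3.6]{Caz}, which only uses the bound $\|v\|_{L^r}\le C\sqrt r\|v\|_{H^1}$ for $r\ge2$, valid on bounded Lipschitz domains.

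Along a curve of bound-states, $S_\lambda(u^\lambda)=\frac q{2p}\|u^\lambda\|_{L^p}^p$ and $\frac d{d\lambda}S_\lambda(u^\lambda)=\frac12\Theta(\lambda)$. Therefore
\begin{equation}\label{eq:mass}
\Theta(\lambda)=\frac qp\,\frac d{d\lambda}\|u^\lambda\|_{L^p}^p .
\end{equation}

\section{A weighted problem on the half-line}\label{sec:half}

From here until Section \ref{sec:domain}, $2<p<6$. Set $\kappa_*=(6-p)/2$ and fix $\bk$ with
\[
\max\{1,\kappa_*\}<\bk<1+\frac2p .
\]
Let $\mathcal W$ be the set of locally Lipschitz $\omega:(0,\infty)\to(0,\infty)$ with $\omega(1)=1$ and $0\le y\omega'/\omega\le\bk$. A \emph{coefficient} is a measurable function $A$ such that $C^{-1}\omega\le A\le C\omega$ for some $\omega\in\mathcal W$ and some constant $C$. Let $H_A$ be the space of real, locally absolutely continuous functions on $(0,\infty)$ with
\[
\|v\|_A^2=\int_0^\infty\left(A{v'}^2+v^2\right)dy<\infty,\qquad\text{and set}\qquad N(A)=\inf_{v\ne0}\left(\frac{\|v\|_A}{\|v\|_p}\right)^{2p/q}.
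\]
By the Cauchy--Schwarz inequality, every $v\in H_A$ tends to $0$ at infinity and satisfies
\begin{equation}\label{eq:embed}
|v(y)|\le C\|v\|_A\max\{1,y^{-\theta}\},\qquad\theta=\frac{\bk-1}2<\frac1p .
\end{equation}
So $H_A\subset L^p$, and the embedding is compact on bounded subsets of $[0,\infty)$. Functions which are constant near $0$ and have bounded support are dense: truncate near $0$, and cut off at infinity using $\bk<2$.

A \emph{solution for $A$} is a nonzero $u\ge0$ in $H_A$ with
\begin{equation}\label{eq:sol}
Au'(y)=\int_0^y\left(u-u^{p-1}\right).
\end{equation}
It satisfies $\|u\|_A^2=\|u\|_p^p\ge N(A)$, and we call it a \emph{minimizer} if equality holds. Every nonnegative function attaining the infimum is a multiple of a minimizer.

The level $N(A)$ is nondecreasing in $A$. If $A^c(y)=c^{-2}A(cy)$, then $v\mapsto v(c\,\cdot)$ maps solutions for $A$ to solutions for $A^c$, and $N(A^c)=N(A)/c$. In particular $N(z^2)=zN_0$ for constant coefficients. Comparing with the whole line,
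\begin{equation}\label{eq:far}
\|v\|_A^2\ge(2zN_0)^{q/p}\|v\|_p^2\qquad\text{if $v=0$ on $(0,R]$ and $A\ge z^2$ on $(R,\infty)$}.
\end{equation}

A function $u$ solves $-(Au')'+\lambda u=u^{p-1}$ when $\lambda^{-1/q}u$ is a solution for $A/\lambda$. In view of \eqref{eq:mass}, we define
\begin{equation}\label{eq:V}
D_A(\lambda)=\lambda^{p/q}N(A/\lambda),\qquad V_A(t)=\frac{\lambda^2D_A''(\lambda)}{D_A(\lambda)}\bigg|_{\lambda=e^t},
\end{equation}
wherever $D_A$ is smooth. Note that $V_{A^c}=V_A$ and $V_{e^{-s}A}(t)=V_A(t+s)$.

\begin{definition}\label{def:conv}
We write $A_n\to A$ if these coefficients share the same constant $C$, if $1/A_n\rightharpoonup1/A$ weakly-$*$ in $L^\infty_{loc}(0,\infty)$, and if there are $R,z>0$ such that
\begin{equation}\label{eq:gap}
A_n\ge z^2\ \text{ on }(R,\infty)\text{ for large }n,\qquad N(A)<2zN_0 .
\end{equation}
We call $A$ \emph{regular} if it has exactly one minimizer $U$ and the equation
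\begin{equation}\label{eq:lin}
A\chi'(y)=\int_0^y\left(1-(p-1)U^q\right)\chi
\end{equation}
has no bounded solution other than $0$.
\end{definition}

Condition \eqref{eq:gap} is automatic if the $A_n$ are nondecreasing and converge locally uniformly. Indeed, this is clear if $A$ is unbounded; otherwise, use $N(A)\le N_0\sqrt{\sup A}$. Also, $A_n\to A$ implies that the constant sequence $A$ converges to $A$.

\subsection{Compactness and uniqueness}

\begin{lemma}\label{lem:decay}
Let $R\ge1$ and $\frac12\le g\le1$. If $\chi\not\equiv0$ is a bounded solution of $(A\chi')'=g\chi$ on $[R,\infty)$, then $\chi$ does not vanish and, for $y\ge R$,
\[
c\sqrt{\omega}\le-\frac{A\chi'}\chi\le C\sqrt\omega,\qquad\int_y^\infty\chi^2\le C\sqrt{\omega(y)}\,\chi(y)^2 .
\]
The constants $c,C>0$ depend only on the constant of $A$.
\end{lemma}
\begin{proof}
If $\chi\chi'\ge0$ at some point, then $|A\chi'|$ eventually grows at least linearly, and $\chi$ is unbounded because $\int^\infty y/A=\infty$. Hence $G=-A\chi'/\chi$ is positive, and $G'=G^2/A-g$. The interval $J=[y,y+\sqrt{\omega(y)}]$ lies in $[y,2y]$, so $A$ is comparable to $\omega(y)$ on $J$. If $G(y)/\sqrt{\omega(y)}$ were very small, then $G'\le-1/4$ until $G$ vanishes inside $J$. If it were very large, then $G'\ge cG^2/\omega(y)$ and $G$ would blow up inside $J$. Finally, multiplying the equation by $\chi$ gives $\int_y^\infty(A{\chi'}^2+g\chi^2)\le G(y)\chi(y)^2$.
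\end{proof}

\begin{lemma}\label{lem:compact}
If $A_n\to A$, then $N(A_n)\to N(A)$ and $A_n$ has minimizers for large $n$. Minimizers are continuous and positive on $[0,\infty)$, and every sequence of them has a subsequence converging uniformly to a minimizer for $A$.
\end{lemma}
\begin{proof}
\textit{Step 1. Existence.} Let $v\in H_A$ be constant near $0$ with bounded support, and set $v_n(y)=-\int_y^\infty(A/A_n)v'$. Then $v_n\to v$ uniformly and $\int A_n{v_n'}^2=\int(Av')^2/A_n\to\int A{v'}^2$. Hence $\limsup N(A_n)\le N(A)$.

Put $\sigma_n=N(A_n)^{q/p}$ and $\sigma_\infty=(2zN_0)^{q/p}$, so that $\limsup\sigma_n<\sigma_\infty$. For fixed large $n$, let $v_j\rightharpoonup v$ be a nonnegative optimizing sequence with $\|v_j\|_p=1$, and let $\tau=\|v\|_p^p$. Since $v_j-v\to0$ locally, \eqref{eq:far} applies to it after a cut-off. The Brezis--Lieb lemma gives $\sigma_n\ge\sigma_n\tau^{2/p}+\sigma_\infty(1-\tau)^{2/p}$. So $\tau=1$, and the infimum is attained.

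\step{Step 2. Local bounds.} Let $u_n$ be minimizers. Suppose that $u_n\le Cy^{-\theta}$ on $(0,1)$ with $0<\theta<1/p$, as holds by \eqref{eq:embed}. Then \eqref{eq:sol} gives $|u_n'|\le Cy^{1-\bk-(p-1)\theta}$. This allows us to lower $\theta$ by the fixed amount $2-\bk-q/p>0$, or else gives boundedness. After finitely many iterations,
\[
u_n\le C,\qquad|A_nu_n'|\le Cy,\qquad|u_n'|\le Cy^{1-\bk}\quad\text{on }(0,1).
\]
Uniqueness for the Cauchy problem, including the Volterra equation \eqref{eq:sol} at $y=0$, gives $u_n>0$. Along a subsequence, $u_n$ and $A_nu_n'$ converge locally uniformly on $[0,\infty)$. By the weak-$*$ convergence of $1/A_n$, the limit $u$ belongs to $H_A$ and satisfies \eqref{eq:sol}.

\step{Step 3. Tightness.} Choose $R_n\to\infty$ so slowly that $u_n-u\to0$ uniformly on $[0,2R_n]$ and $\int_{R_n}^{2R_n}u_n^2\to0$. Let $\zeta_n$ be $0$ on $(0,R_n)$, $1$ on $(2R_n,\infty)$ and affine in between, so that $A_n{\zeta_n'}^2\le C$. Testing the equation with $\zeta_n^2u_n$, we find for $w_n=\zeta_nu_n$ that
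\[
\sigma_\infty\|w_n\|_p^2\le\|w_n\|_{A_n}^2=\|w_n\|_p^p+o(1)\le\sigma_n\|w_n\|_p^2+o(1).
\]
Thus $\|w_n\|_{A_n}\to0$, and $u_n\to u$ uniformly. As $\|u_n\|_p^p>\|u_n\|_2^2$, we have $\max u_n\ge1$ and so $u\ne0$. Therefore $N(A)\le\|u\|_p^p\le\liminf N(A_n)$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $A_n\to A$, where $A$ is regular with minimizer $U$. Then $A_n$ is regular for large $n$. Moreover, solutions for $A_n$ which converge uniformly to $U$ are minimizers for large $n$.
\end{lemma}
\begin{proof}
Minimizers for $A_n$ converge uniformly to $U$. If either claim fails, we obtain along a subsequence a bounded function $\chi_n\ne0$ which is the difference of two solutions or a solution of the linearized equation. In both cases $A_n\chi_n'=\int_0^yg_n\chi_n$, with $g_n\to1-(p-1)U^q$ uniformly and $g_n\le1$. Normalize $\|\chi_n\|_\infty=1$. By Lemma \ref{lem:decay}, the supremum is attained in a fixed interval $[0,R]$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a nonzero bounded solution of \eqref{eq:lin}, a contradiction.
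\end{proof}

\subsection{Analytic dependence on the coefficient}

To locate the transitions exactly, we need three derivatives of $D_A$. Since $u^{p-1}$ need not be smooth at $u=0$, we work with $\log u$.

\begin{proposition}\label{prop:holo}
Let $A_n\to A$ with $A$ regular. There are $\eps,C>0$ such that, for all large $n$, the coefficient $A_n/(1+k)$ is regular for every real $k\in L^\infty(0,\infty)$ with $\|k\|_\infty<\eps$. Moreover, $k\mapsto N(A_n/(1+k))$ extends to a holomorphic function, bounded by $C$, on the ball of radius $\eps$ in $L^\infty((0,\infty);\C)$.
\end{proposition}
\begin{proof}
We omit the index $n$ when possible; all constants are independent of it.

\step{Step 1. A reformulation.} Let $u$ be the minimizer for $A_n$ and $F=Au'/u$. Then $F'=1-u^q-F^2/A$. Set
\[
b(y)=\min\{y,\sqrt{\omega(y)}\},\qquad r(y)=\int_0^y\frac b\omega .
\]
We have $b^2\le CA$ and $r(y)\ge cy^{1-\bk/2}-C$. By Lemmas \ref{lem:decay} and \ref{lem:compact},
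\begin{equation}\label{eq:bounds}
|F|\le Cb,\qquad u\le Ce^{-cr},\qquad\min\left\{\int_0^yu^2,\int_y^\infty u^2\right\}\le Cb(y)u(y)^2 .
\end{equation}
For $h,k\in L^\infty((0,\infty);\C)$ of norm at most $1$, define
\[
\langle h\rangle=\frac{\int u^2h}{\int u^2},\qquad\xi(y)=\frac1{u(y)^2}\int_0^yu^2\,(h-\langle h\rangle),\qquad\phi(y)=\langle h\rangle+\int_0^y\frac{\xi+k(F+\xi)}A .
\]
Since $u^2(h-\langle h\rangle)$ has integral zero, \eqref{eq:bounds} gives
\begin{equation}\label{eq:phi}
|\xi|\le C\|h\|_\infty b,\qquad|\phi|\le C(\|h\|_\infty+\|k\|_\infty)(1+r).
\end{equation}
The function $\tilde u=ue^\phi$ satisfies $\frac A{1+k}\tilde u'/\tilde u=F+\xi$, and $\xi'+2F\xi/A=h-\langle h\rangle$. Subtracting the Riccati equations, we see that $\tilde u$ solves the equation for $A/(1+k)$ precisely when
\[
\Phi(k,h):=h-\langle h\rangle+u^q\left(e^{q\phi}-1\right)+\frac{\xi^2+k(F+\xi)^2}A=0 .
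\]
By \eqref{eq:bounds} and \eqref{eq:phi}, $\Phi$ is a holomorphic $L^\infty$-valued map, uniformly bounded on a ball of fixed radius. Also $\Phi(0,0)=0$.

\step{Step 2. Uniform invertibility.} We have $T_nh:=\partial_h\Phi(0,0)h=h-\langle h\rangle+qu^q\phi$, with $\phi$ computed at $k=0$. For $\|h\|_\infty\le1$, the functions $u^q\phi$ are equicontinuous and uniformly small at infinity, also uniformly in $n$. In particular $T_n-I$ is compact.

Suppose that $\|h_n\|_\infty=1$ and $T_nh_n\to0$ along a subsequence. Then a further subsequence of $h_n$ converges uniformly to some $h\ne0$. The limiting functions, built from $A$ and its minimizer $U$, satisfy $h-\langle h\rangle=-qU^q\phi$, and hence $AU^2\phi'=-q\int_0^yU^p\phi$. This says that $U\phi$ is a bounded solution of \eqref{eq:lin}. So $\phi=0$, $\langle h\rangle=\phi(0)=0$ and $h=0$, a contradiction. By the Fredholm alternative, $T_n^{-1}$ exists and is uniformly bounded for large $n$.

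\step{Step 3. Conclusion.} The implicit function theorem and Cauchy's estimates give a holomorphic solution $h(k)$ on a ball of fixed radius, with $\|h(k)\|_\infty\le C\|k\|_\infty$. On a smaller ball, $|\tilde u|\le Ce^{-cr/2}$ and $\|\tilde u-u\|_\infty\le C\|k\|_\infty$. Thus $\int u^pe^{p\phi}$ is holomorphic and bounded, and for real $k$ the function $\tilde u$ is a solution for $A_n/(1+k)$.

It remains to see that, for $n$ large and $\eps$ small, this coefficient is regular and $\tilde u$ is its minimizer. Otherwise there are counterexamples with $n_j\to\infty$ and $\|k_j\|_\infty\to0$. But then $A_{n_j}/(1+k_j)\to A$, which contradicts Lemma \ref{lem:unique}.
\end{proof}

\begin{corollary}\label{cor:V}
If $A_n\to A$ and $A$ is regular, then $V_{A_n}(0)\to V_A(0)$ and $V_{A_n}'(0)\to V_A'(0)$.
\end{corollary}
\begin{proof}
Taking $k=\lambda-1$, the functions $D_{A_n}$ are holomorphic and uniformly bounded on a fixed disc around $\lambda=1$. For real $\lambda$ near $1$ we have $A_n/\lambda\to A/\lambda$, so $D_{A_n}(\lambda)\to D_A(\lambda)$ by Lemma \ref{lem:compact}. By Vitali's theorem, all derivatives converge.
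\end{proof}

\subsection{Power coefficients}

\begin{lemma}\label{lem:power}
For $0\le\kappa\le\bk$, the coefficient $A=y^\kappa$ is regular, and
\[
D_A(\lambda)=N(A)\lambda^{\gamma(\kappa)},\qquad V_A\equiv\gamma(\kappa)(\gamma(\kappa)-1),\qquad\text{where }\ \gamma(\kappa)=\frac pq-\frac1{2-\kappa}.
\]
The function $\gamma$ is decreasing and $\gamma(\kappa_*)=1$.
\end{lemma}
\begin{proof}
The formulas follow from $A/\lambda=A^c$ with $c=\lambda^{1/(2-\kappa)}$. A minimizer $U$ exists by Lemma \ref{lem:compact}. With $d=2/(2-\kappa)\ge1$ and $s=d\,y^{1/d}$, it solves
\[
U_{ss}+\frac{d-1}sU_s-U+U^{p-1}=0,\qquad U_s(0)=0,\qquad U(\infty)=0 .
\]
For each real $d\ge1$, this problem has at most one positive solution, by Kwong's theorem \cite{Kw}. The quantity $U_s^2/2-f(U)$ is nonincreasing and tends to $0$. Hence $U>1$ at every critical point, all critical points are strict maxima, and $U$ is strictly decreasing.

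For non-degeneracy we use a standard argument (compare \cite{CGNT}). Let $L=-\partial_yA\partial_y+1-(p-1)U^q$. By minimality, $L\ge0$ on the hyperplane $\{\int U^{p-1}v=0\}$. Let $\chi\ne0$ be a bounded solution of \eqref{eq:lin}; it decays rapidly by Lemma \ref{lem:decay}. Suppose it has two zeros. Some nonzero combination $\tilde\chi$ of its restrictions to the first two nodal intervals lies in the hyperplane, and $\langle L\tilde\chi,\tilde\chi\rangle=0$. So $L\tilde\chi$ is a multiple of $U^{p-1}$. Since $\tilde\chi$ vanishes for large $y$, the multiple is zero and $\tilde\chi\equiv0$, which is absurd.

Now $LU=-qU^{p-1}$ and $L(sU_s+\frac2qU)=-2U$, so $\chi$ is orthogonal to $U$ and to $U^{p-1}$. It therefore changes sign, at exactly one point $y_*$. But then $\chi\,U\,(U^q-U(y_*)^q)$ has one sign and integral zero, a contradiction.
\end{proof}

\section{Prescribing the Vakhitov--Kolokolov condition}\label{sec:design}

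Let $t_j=\log\lambda_j$. Fix $P\in C^\infty(\R)$, equal to $1$ outside a compact set, whose zeros are exactly $t_1,\dots,t_{2m}$ and are simple. Fix disjoint compact intervals $J_j$, centered at $t_j$, on which $P'\ne0$. Given $\eta>0$, let $\Q=[-\eta,\eta]^{2m}$. We say that a family $(v_a)_{a\in\Q}$ of $C^1$ functions \emph{follows the pattern} if
\begin{enumerate}
\item[$(P_1)$] $v_aP>0$ outside the interiors of the $J_j$;
\item[$(P_2)$] $v_a'P'>0$ on each $J_j$;
\item[$(P_3)$] $a_jv_a(t_j)>0$ whenever $|a_j|=\eta$.
\end{enumerate}
If in addition the maps $a\mapsto v_a(t_j)$ are continuous, then $(P_3)$ and the Poincar\'e--Miranda theorem give an $a$ with $v_a(t_j)=0$ for all $j$. By $(P_1)$ and $(P_2)$,
\begin{equation}\label{eq:exact}
\text{for this $a$, the zeros of $v_a$ are exactly the $t_j$, they are simple, and $v_a$ has the sign of $P$.}
\end{equation}

\subsection{Smooth coefficients}

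\begin{proposition}\label{prop:smooth}
There exist $\eta>0$, an integer $W\ge2$, numbers $0<y_0<y_1$ and smooth nondecreasing coefficients $(A_a)_{a\in\Q}$, depending continuously on $a$ in $C^1$, such that:
\begin{enumerate}
\item $A_a=1$ on $(0,y_0]$ and $A_a=W^2$ on $[y_1,\infty)$;
\item $A_a/\lambda$ is regular for all $a\in\Q$ and $\lambda>0$, and $(V_{A_a})_{a\in\Q}$ follows the pattern.
\end{enumerate}
\end{proposition}
\begin{proof}
\textit{Step 1. The linear response at the critical coefficient.} For small $\delta>0$, define $\kappa\in(0,\kappa_*)$ by $\gamma(\kappa)=1+\delta$. Given a real $g\in C_c^\infty(\R)$, consider
\begin{equation}\label{eq:B}
B(y)=\frac{y^\kappa}{1+\delta g((2-\kappa)\log y)} .
\end{equation}
For $\lambda=e^t$ and $c=\lambda^{-1/(2-\kappa)}$ we have
\[
(B/\lambda)^c=\frac{y^\kappa}{1+k_t},\qquad k_t(y)=\delta g((2-\kappa)\log y-t).
\]
Since $y^\kappa\to y^{\kappa_*}$ as $\delta\to0$, Proposition \ref{prop:holo} applies uniformly for small $\delta$. So $B/\lambda$ is regular for every $\lambda>0$, and
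\[
\ell(t):=\log D_B(e^t)=(1+\delta)t+\log N\left(\frac{y^\kappa}{1+k_t}\right).
\]
Let $U_\kappa$ be the minimizer for $y^\kappa$. Using it as a test function gives a differentiable upper bound for $N(y^\kappa/(1+k))$ with equality at $k=0$. Hence the differential of $\log N(y^\kappa/(1+k))$ at $k=0$ is
\[
k\mapsto-\int k\,d\mu_\kappa,\qquad d\mu_\kappa=\frac p{qN(y^\kappa)}\,y^\kappa{U_\kappa'}^2\,dy .
\]
The map $t\mapsto k_t\in L^\infty$ and its first three derivatives are $O(\delta)$, uniformly in $t$. By Cauchy's estimates,
\[
\ell(t)=(1+\delta)t+\log N(y^\kappa)-\int k_t\,d\mu_\kappa+O(\delta^2),
\]
where the error is $O(\delta^2)$ together with three derivatives, uniformly on $\R$. By Lemma \ref{lem:compact} and \eqref{eq:bounds}, $\mu_\kappa\to\mu_{\kappa_*}$ in total variation. Let $\rho(x)\,dx$ be the image of $\mu_{\kappa_*}$ under $x=(2-\kappa_*)\log y$. Since $V_B=\ell''+\ell'(\ell'-1)$, we obtain
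\begin{equation}\label{eq:response}
\frac{V_B}\delta\longrightarrow1+\mathcal Tg,\qquad\mathcal Tg(t)=\int_\R\rho(x)\,(g'-g'')(x-t)\,dx,
\end{equation}
as $\delta\to0$, uniformly on $\R$ together with the first derivative. The convergence is uniform for $g$ in bounded subsets of a finite-dimensional space.

\step{Step 2. $\mathcal T$ has dense range.} Let $C_0^1(\R)$ be the space of $C^1$ functions vanishing at infinity together with their derivative. A continuous functional on this space is a distribution $\nu=\nu_0+\nu_1'$ with $\nu_0,\nu_1$ finite measures, so $\hat\nu$ is continuous. If $\nu$ annihilates $\mathcal T(C_c^\infty)$, then $\hat\nu(s)\,\hat\rho(s)\,(s^2-is)=0$, up to the sign conventions of the Fourier transform. By \eqref{eq:bounds}, $\rho$ decays exponentially at $\pm\infty$. So $\hat\rho$ is real-analytic, with $\hat\rho(0)>0$, and its zeros are isolated. Hence $\nu=0$, and $\mathcal T(C_c^\infty)$ is dense in $C_0^1(\R)$.

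In particular, there are $g_1,\dots,g_{2m}\in C_c^\infty$ with $\mathcal Tg_j(t_i)=\delta_{ij}$. For $\eta$ small, the family $P+\sum a_j\mathcal Tg_j$ follows the pattern, and so does any family sufficiently close to it in $C^1(\R)$. Choose $g_0\in C_c^\infty$ with $1+\mathcal Tg_0$ close enough to $P$. Let $B_a$ be given by \eqref{eq:B} with $g=g_a:=g_0+\sum a_jg_j$. By \eqref{eq:response}, we can fix $\delta>0$ so small that $(V_{B_a})$ follows the pattern and $0\le yB_a'/B_a\le\bk$.

\step{Step 3. Return to dimension one.} Take $\zeta\in C^\infty(\R)$ with $0\le\zeta'\le1$, $\zeta(x)=x$ on $[-1,1]$ and $\zeta(x)=\pm2$ for $\pm x\ge4$. For large $R$, set
\[
B_{a,R}(y)=\frac{\exp\left(\kappa R\,\zeta(R^{-1}\log y)\right)}{1+\delta g_a((2-\kappa)\log y)} .
\]
It equals $B_a$ where $|\log y|\le R$, and $0\le yB_{a,R}'/B_{a,R}\le\bk$. We claim that item 2 holds for $B_{a,R}$ when $R$ is large. Otherwise, regularity or one of $(P_1)$--$(P_3)$ fails at parameters $a_n\to a$ and points $s_n\in\R$, with $R_n\to\infty$. Write $B_n=B_{a_n,R_n}$ and pass to subsequences.

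If $s_n\to s\in\R$, then $e^{-s_n}B_n\to e^{-s}B_a$. Lemma \ref{lem:unique} and Corollary \ref{cor:V} contradict Step 2.

If $|s_n|\to\infty$, choose $c_n$ with $B_n(c_n)=e^{s_n}c_n^2$; this is possible since $\bk<2$. Then $|\log c_n|\to\infty$, and
\[
\left(e^{-s_n}B_n\right)^{c_n}(y)=\frac{B_n(c_ny)}{B_n(c_n)}\in\mathcal W .
\]
On compact sets and for large $n$, the logarithmic derivative of this function with respect to $\log y$ is $\kappa\zeta'(R_n^{-1}\log(c_ny))$. It tends to a constant $\kappa'\in[0,\kappa]$, so the coefficients converge to $y^{\kappa'}$. Thus $e^{-s_n}B_n$ is regular for large $n$, and
\[
V_{B_n}(s_n)\to\gamma(\kappa')(\gamma(\kappa')-1)>0 .
\]
Since $P(s_n)=1$ for large $n$, this is again a contradiction.

Finally, fix a large $R$ for which $W=e^{2\kappa R}$ is an integer, and let $A_a=(B_{a,R})^c$ with $c=e^{-\kappa R}$.
\end{proof}

\subsection{Coefficients with two values}

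Divide $[y_0,y_1]$ into $n$ equal cells. Let $A_{a,n}$ be $1$ on the left part of each cell and $W^2$ on the right part, the two lengths being chosen so that $1/A_{a,n}$ and $1/A_a$ have the same integral over the cell. Outside $[y_0,y_1]$, let $A_{a,n}=A_a$.

\begin{proposition}\label{prop:laminate}
For every large $n$ there is $a\in\Q$ such that $A_n:=A_{a,n}$ has the following properties: $A_n/\lambda$ is regular for all $\lambda>0$, and $V_{A_n}$ satisfies \eqref{eq:exact}.
\end{proposition}
\begin{proof}
Consider sequences $n\to\infty$, $a_n\to a$ and $\mu_n\to\mu\in[0,\infty]$, and set
\begin{equation}\label{eq:rescaled}
B_n(y)=A_{a_n,n}(y/\sqrt{\mu_n})=(A_{a_n,n}/\mu_n)^{1/\sqrt{\mu_n}}(y).
\end{equation}
These coefficients lie between $1$ and $W^2$, and they converge in the sense of Definition \ref{def:conv}:
\begin{itemize}
\item to $A_a(\cdot/\sqrt\mu)$ if $0<\mu<\infty$, with $z=W$ in \eqref{eq:gap};
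\item to the constant $W^2$ if $\mu=0$, with $z=W$;
\item to the constant $1$ if $\mu=\infty$, with $z=1$.
\end{itemize}
All limits are regular. In the last two cases $V\equiv\gamma(0)(\gamma(0)-1)>0$. Arguing by contradiction as in Step 3 above, we find that for large $n$ all $A_{a,n}/\lambda$ are regular and $(V_{A_{a,n}})_{a\in\Q}$ follows the pattern. For fixed $n$, the maps $a\mapsto V_{A_{a,n}}(t_j)$ are continuous by Corollary \ref{cor:V}. So \eqref{eq:exact} applies.
\end{proof}

\section{Stability transitions on metric graphs}\label{sec:graph}

Cut $(0,\infty)$ at the endpoints of the cells and at the jumps of $A_n$. Replace each interval on which $A_n=1$ by one edge of the same length. Replace each bounded interval $J$ on which $A_n=W^2$ by a \emph{bundle} of $W$ parallel edges of length $|J|/W$. Replace $[y_1,\infty)$ by a bundle of $W$ half-lines. Joining these pieces in order, we obtain a graph $\G_n$ with one terminal edge, of length $y_0$.

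Let $\widehat\G_n$ be obtained from $\G_n$ by identifying, for each $j\in\mathbb N$, the $W$ points of the half-lines at distance $j/n$ from their common vertex. In both graphs, the edges in bounded bundles have length $O(1/n)$.

Call a function \emph{symmetric} if it is the same on all edges of each bundle. Real symmetric functions are identified with $H_{A_n}$, isometrically for the $H^1$ and $L^p$ norms, by taking as variable $y$ the total length of the part of the graph that lies closer to the tip. Symmetric bound-states thus solve $-(A_nu')'+\lambda u=|u|^{q}u$. We let $u^\lambda$ be the bound-state given by the minimizer for $A_n/\lambda$.

In this section we dilate the graph by $\sqrt\lambda$, so that the frequency becomes $1$ and the coefficient becomes $B=A_n(\cdot/\sqrt\lambda)$. We write $S=S_1$, and $u$ for the rescaled $u^\lambda$. Note that $\|u\|_p^p=N(B)\le WN_0$.

\begin{lemma}\label{lem:sym}
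There is $\eps>0$ such that the following holds for all large $n$ and all $\lambda>0$, on both dilated graphs. If $\|v\|_{H^1}^2\le N(B)+\eps$ and $\|S'(v)\|_{H^{-1}}\le\eps$, then on each edge $e$ of a bounded bundle
\begin{equation}\label{eq:small}
(p-1)\|v\|_{L^\infty(e)}^q\le\frac12\left(1+\frac{\pi^2}{|e|^2}\right).
\end{equation}
Moreover, if $\Pi v$ is obtained by averaging $v$ over each bounded bundle, then $\|v-\Pi v\|_{H^1}\le2\|S'(v)\|_{H^{-1}}$.
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:small} fails for functions $v_n$ and frequencies $\mu_n$, with $n\to\infty$ and $\eps\to0$. We have $\|v_n\|_\infty\le\|v_n\|_{H^1}\le C$. If $\mu_n$ is bounded, then $|e|\to0$ and \eqref{eq:small} holds. So we may assume $\mu_n\to\infty$.

Then $N(B)\to N_0$, by the proof of Proposition \ref{prop:laminate} and Lemma \ref{lem:compact}. The terminal edge has length tending to infinity, so it contains a unit interval on which the $H^1$ norm of $v_n$ tends to $0$. Cut $v_n$ off in this interval, and let $w_n$ be the part which vanishes near the tip. Then
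\[
\|w_n\|_{H^1}^2=\|w_n\|_p^p+o(1),\qquad\|w_n\|_p^p\le N_0+o(1).
\]
Every point of the graph lies on a simple path from the tip to infinity. Hence $|w_n|$ takes each value in $(0,\max|w_n|)$ at least twice. Symmetric rearrangement onto the line then does not increase the $H^1$ norm \cite[Proposition 3.1]{AST}, so $\|w_n\|_{H^1}^2\ge(2N_0)^{q/p}\|w_n\|_p^2$. It follows that $w_n\to0$ in $H^1$ and uniformly, and \eqref{eq:small} holds after all.

The function $\chi=v-\Pi v$ vanishes at all vertices, and its sum over each bundle is zero. By \eqref{eq:small} and Poincar\'e's inequality on each edge,
\[
\langle S'(v),\chi\rangle=\|\chi\|_{H^1}^2-\operatorname{Re}\int\left(|v|^qv-|\Pi v|^q\Pi v\right)\bar\chi\ \ge\ \frac12\|\chi\|_{H^1}^2 .\qedhere
\]
\end{proof}

From now on, $n$ is fixed and large.

\begin{lemma}\label{lem:ground}
Up to a phase, $u$ is the only action ground-state on $\G_n$ and the only Nehari minimizer on $\widehat\G_n$. On the half-lines of $\G_n$, $u=\varphi(\cdot+s)$ with $s>0$.
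\end{lemma}
\begin{proof}
First, a symmetric bound-state $v$ with $\|v\|_p^p\le N(B)$ equals $u$ up to a phase. Indeed, $|v|$ is a minimizer, so $|v|=u>0$, and the equality $|v'|=|u'|$ forces the phase to be constant.

\step{Step 1. The graph $\widehat\G_n$.} By Ekeland's principle, there is a minimizing sequence $v_j$ on the Nehari manifold with $S'(v_j)\to0$. All bundles are bounded, so Lemma \ref{lem:sym} shows that $v_j$ is asymptotically symmetric. Thus the Nehari level is $S(u)$. Any Nehari minimizer is a bound-state, and it is symmetric by the same lemma.

\step{Step 2. Bound-states on $\G_n$.} Let $v$ be a bound-state with $\|v\|_p^p\le N(B)$. By Lemma \ref{lem:sym}, it is symmetric on the compact core $\mathcal K$. Let $z$ be its modulus at the vertex of the half-lines. The nonzero $H^1$ solutions on a half-line are translates of $\varphi$, up to a phase. So if $z=0$, then $v$ vanishes on the half-lines, and then on $\mathcal K$ by the Kirchhoff condition and uniqueness for the Cauchy problem.

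Hence $z=\varphi(s)$ with $s\ge0$. After a change of phase, $v$ is equal to $\varphi(\cdot-s)$ on $j$ half-lines and to $\varphi(\cdot+s)$ on the other $W-j$. If $s=0$ or $2j\ge W$, the half-lines alone contribute at least $WN_0$ to $\|v\|_p^p$, which is too much. So $s>0$ and $W-2j\ge1$. It remains to show that $j=0$.

\step{Step 3. Exclusion of $j\ge1$.} Remove $j$ half-lines of each type. What remains of $v$ is a bound-state $v_0$ of the smaller graph, and
\[
S(v)=S(v_0)+2jS_0,\qquad S_0=\int_0^{\varphi(0)}\sqrt{2f},
\]
where $S_0$ is the action of half a soliton. Also $S(\tau v_0)\le S(v_0)$ for all $\tau>0$.

For $0<\tau\le\tau_0:=\varphi(0)/z$, let $v_\tau$ be the symmetric function equal to $\tau v$ on $\mathcal K$ and, on every half-line, to the decreasing soliton tail with initial value $\tau z$. Let $I(w)=\|w\|_{H^1}^2-\|w\|_p^p$. For small $\tau$, $I(v_\tau)>0$. The contribution of $\mathcal K$ to $I(v)$ is $-(W-2j)z|\varphi'(s)|<0$. Since $\tau_0>1$, its contribution to $I(v_{\tau_0})$ is also negative, while that of the half-lines is zero. So $I(v_\tau)=0$ for some $\tau<\tau_0$.

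Each tail of this $v_\tau$ has action $\int_0^{\tau z}\sqrt{2f}<S_0$. This action is also at most that of $\tau\varphi(\cdot+s)$, because $\frac12{w'}^2+f(w)\ge|w'|\sqrt{2f(w)}$ when $0\le w\le\varphi(0)$. Using the first bound on $2j$ half-lines and the second on the others,
\[
S(u)\le S(v_\tau)<S(\tau v_0)+2jS_0\le S(v),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Take $\G=\G_n$ and $\widehat\G=\widehat\G_n$. Uniqueness is Lemma \ref{lem:ground}. The representation $ue^\phi$ in the proof of Proposition \ref{prop:holo}, with its exponential bounds, shows that $\lambda\mapsto u^\lambda\in H^1$ is analytic. This gives $(A_2)$.

We check $(A_3)$. Since $u\to0$ at infinity, the essential spectrum of $L_+$ lies in $[1,\infty)$. The operator leaves invariant the symmetric functions and their orthogonal complement. On the former, it is negative on $u$, nonnegative on a hyperplane by minimality, and injective because $B$ is regular and $H^1\subset L^\infty$.

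Functions in the complement vanish on the single edges and at all vertices. On bounded bundles, the form of $L_+$ is then coercive by \eqref{eq:small}. On a half-line, the Dirichlet realization of $L_+$ has no eigenvalue $\le0$, because $-\varphi'(\cdot+s)$ solves $L_+\chi=0$ and is positive on $[0,\infty)$. This proves $(A_3)$.

By \eqref{eq:mass} and \eqref{eq:V}, $\Theta'(\lambda)$ is a positive smooth multiple of $V_{A_n}(\log\lambda)$. Items 2 and 3 follow from Proposition \ref{prop:laminate} and Theorem \ref{thm:GSS}.
\end{proof}

\section{Stability transitions on planar domains}\label{sec:domain}

We now take $p=4$ and realize the coefficients of Proposition \ref{prop:smooth} by thin domains, a classical device (see \cite{HR}). Set $x=\int_0^yA_a^{-1/2}$ and $w_a(x)=\sqrt{A_a(y)}$. Then $dy=w_a\,dx$ and $A_av_y^2=v_x^2$. The function $w_a$ is smooth, $1\le w_a\le W$, and $w_a=W$ for $x\ge y_1$. Define
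\[
\Omega_{a,n}=\{(x,z):0<x<n,\ 0<z<w_a(x)/n\},
\]
with the measure $n\,dx\,dz$; the constant factor does not affect the equation. Nehari minimizers exist by the compactness of $H^1\subset L^4$, and they are positive up to a phase. Let $D_{a,n}(\lambda)$ be the fourth power of their $L^4$ norm.

\begin{lemma}\label{lem:thin}
Let $a_n\to a$ and $\lambda>0$. There is a disc $\Delta\subset\C$ centered at $\lambda$ such that, for large $n$ and real $\mu\in\Delta$, the positive Nehari minimizer on $\Omega_{a_n,n}$ at frequency $\mu$ is unique, analytic in $\mu$, and satisfies $(A_3)$. The functions $D_{a_n,n}$ extend holomorphically to $\Delta$ and converge locally uniformly to $D_{A_a}$.
\end{lemma}
\begin{proof}
Write $w=w_{a_n}$, and let $\Pi v(x)$ be the mean of $v$ over the cross-section. We have $(\Pi v)'=\Pi v_x+\frac{w'}w\Pi(zv_z)$, with $|z|\le W/n$. Together with the Sobolev--Poincar\'e inequality on slices of length $1/n$, this gives
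\begin{equation}\label{eq:thin}
\|(\Pi v)'-\Pi v_x\|_2\le\frac Cn\|\nabla v\|_2,\qquad\|v-\Pi v\|_4\le\frac C{n^{3/4}}\|\nabla v\|_2 .
\end{equation}
In particular, the embedding $H^1\subset L^4$ is uniform in $n$. Let $U(x)$ be the solution of frequency $\lambda$ given by the minimizer for $A_a/\lambda$. By \eqref{eq:thin}, $\|S_\lambda'(U)\|_{H^{-1}(\Omega_{a_n,n})}\to0$.

\step{Step 1. Convergence of minimizers.} Let $v_n$ be positive minimizers at frequencies $\mu_n\to\lambda$. Testing with $U$ gives $\limsup\|v_n\|_4^4\le D_{A_a}(\lambda)$. By \eqref{eq:thin}, the same bound holds for the square of the one-dimensional quotient
\[
\frac{\int_0^n\left({h'}^2+\lambda h^2\right)w_a\,dx}{\left(\int_0^nh^4w_a\,dx\right)^{1/2}}\qquad\text{at }h=\Pi v_n .
\]
If $h$ vanishes on $(0,y_1]$, extending it by zero to $(-\infty,n)$ shows that this square is at least $D_{W^2}(\lambda)$. Moreover $D_{W^2}(\lambda)>D_{A_a}(\lambda)$, since $A_a\le W^2$ and $A_a=1$ near $0$. The Brezis--Lieb argument of Lemma \ref{lem:compact} therefore applies. It shows that $\Pi v_n$ converges in $L^4$ to the unique minimizer $U$. By \eqref{eq:thin} and the equation, $\|v_n-U\|_{H^1}\to0$, and $D_{a_n,n}(\mu_n)\to D_{A_a}(\lambda)$.

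\step{Step 2. Uniform invertibility.} Let $L=-\Delta+\lambda-3U^2$. Suppose that $\|\chi_n\|_{H^1}=1$ and $\|L\chi_n\|_{H^{-1}}\to0$. Testing with functions of $x$, any weak limit of $\Pi\chi_n$ is an $H^1$ solution of the linearized problem on the half-line. It vanishes by regularity. By \eqref{eq:thin} and the decay of $U$, $\int U^2\chi_n^2\to0$. So $\|\chi_n\|_{H^1}\to0$, a contradiction. Hence the symmetric operator $L:H^1\to H^{-1}$ has a uniformly bounded inverse.

\step{Step 3. Conclusion.} The map $(\mu,v)\mapsto-\Delta v+\mu v-v^3$ is a polynomial on $\C\times H^1(\Omega_{a_n,n};\C)$, with uniform bounds. The contraction principle gives a disc $\Delta$ and a radius, both independent of $n$, such that for $\mu\in\Delta$ it has exactly one zero in the ball of that radius around $U$. This zero is holomorphic in $\mu$, and the linearization at it is invertible. By Step 1, after shrinking $\Delta$, all positive minimizers at real frequencies $\mu\in\Delta$ lie in this ball. They have Morse index one by minimality, which gives $(A_3)$. Vitali's theorem and Step 1 yield the convergence.
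\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
Enlarge $\Lambda$ so that $\log\Lambda$ contains the intervals $J_j$. Define $V_{a,n}$ from $D_{a,n}$ as in \eqref{eq:V}. By Lemma \ref{lem:thin} and the compactness of $\Q\times\Lambda$, for large $n$ the minimizers are unique and non-degenerate for all $(a,\lambda)\in\Q\times\Lambda$, and $(V_{a,n})_{a\in\Q}$ follows the pattern on $\log\Lambda$.

Fix such an $n$. Pulled back to $(0,n)\times(0,1)$, the problem has coefficients depending continuously on $a$ in $L^\infty$. By compactness and uniqueness, the minimizer depends continuously on $a$, and by the implicit function theorem so does $V_{a,n}(t_j)$. We conclude by \eqref{eq:exact}, \eqref{eq:mass} and Theorem \ref{thm:GSS}.
\end{proof}

\section{Instability for large $p$}\label{sec:large}

Let $\G$ be non-compact with finitely many edges, and let $u$ be a Nehari minimizer. After a dilation and a change of phase, we may assume that $\lambda=1$ and $u>0$. Set
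\[
K=\int_\G{u'}^2,\qquad M=\int_\G u^2,\qquad N=\int_\G u^p=K+M .
\]
Placing a soliton far out on a half-line shows that $N\le2N_0$. This is the only information about the graph that we need.

\begin{lemma}\label{lem:negative}
If $p\ge100$, there exists a real $\psi\in H^1(\G)$ with $\int_\G u\psi=0$ and $\langle L_+\psi,\psi\rangle<0$.
\end{lemma}
\begin{proof}
Let $g=\max\{-\log u,0\}$, $\bar g=M^{-1}\int u^2g$ and $\psi=u(g-\bar g)$. Then $\int u\psi=0$, and $\psi\in H^1$ since $u$ is a translate of $\varphi$ on each half-line. Testing the equation with $u(g-\bar g)^2$ and using Jensen's inequality,
\begin{equation}\label{eq:form}
\langle L_+\psi,\psi\rangle=\int u^2{g'}^2-q\int u^p(g-\bar g)^2\le K-qN\left(\bar g-\frac1N\int u^pg\right)^2 .
\end{equation}
Since $N>M$, we have $\max u>1$. Integrating along a path from a maximum point to infinity,
\[
\sqrt{\frac\pi{32}}=\int_0^1s\sqrt{-\log s}\,ds\le\int_\G u\sqrt g\,|u'|\le\sqrt{M\bar g}\,\sqrt K,\qquad\text{so}\qquad\bar g\ge\frac\pi{32KM}.
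\]
On the other hand, $-s^q\log s\le1/(eq)$ gives $N^{-1}\int u^pg\le1/(eq)$. For $p\ge100$,
\[
N\le2N_0=\left(\frac p2\right)^{2/q}\frac pq\int_\R\sech^{2p/q}x\,dx\le2\cdot50^{1/49}\cdot\frac{100}{98}<2.22 .
\]
As $KM\le N^2/4$, we have $\frac1{eq}\cdot\frac{32KM}\pi\le\frac{8N^2}{\pi eq}<0.05$. So the bracket in \eqref{eq:form} is at least $0.95\,\pi/(32KM)$, and it suffices to check that
\[
\frac{K^3M^2}N<q\left(\frac{0.95\,\pi}{32}\right)^2 .
\]
Since $K+M=N$, the left side is at most $\frac{108}{3125}N^4<0.84$. For $q\ge98$, the right side exceeds $0.85$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
We follow the variational instability argument of Gon\c calves Ribeiro \cite{GR}, which does not require non-degeneracy. Let $(\cdot,\cdot)$ be the real $L^2$ product, let $E$ be the energy, and write $S=S_1$ and $I(v)=\langle S'(v),v\rangle$. Take $\psi$ from Lemma \ref{lem:negative}. By minimality, $L_+\ge0$ on $\{\int u^{p-1}v=0\}$. Hence $\langle I'(u),\psi\rangle=-q\int u^{p-1}\psi\ne0$.

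For $v$ in a small $H^1$-neighborhood $\mathcal U$ of the orbit of $u$, let $\tilde v=e^{-i\vartheta}v$, with $\vartheta$ chosen so that $\int\tilde vu>0$. Then $\tilde v$ is close to $u$. Define
\[
\mathcal A(v)=\operatorname{Im}\int\tilde v\psi,\qquad\psi_v=\psi-\frac{(\tilde v,\psi)}{(\tilde v,u)}\,u,\qquad\mathcal P(v)=\langle S'(\tilde v),\psi_v\rangle .
\]
Along a solution lying in $\mathcal U$, we have $\partial_t\tilde v=-iE'(\tilde v)-i\dot\vartheta\tilde v$. Differentiating the identity $\operatorname{Im}\int\tilde vu=0$ gives $\dot\vartheta=-\langle E'(\tilde v),u\rangle/(\tilde v,u)$. Since $(\tilde v,\psi_v)=0$,
\begin{equation}\label{eq:virial}
\frac d{dt}\mathcal A(v(t))=-\langle E'(\tilde v),\psi_v\rangle=-\mathcal P(v(t)).
\end{equation}

If $\mathcal U$ is small, then $\psi_v$ is close to $\psi$. So there is a fixed $s_0>0$ such that $s\mapsto S(\tilde v+s\psi_v)$ is concave on $[-s_0,s_0]$ and, by the implicit function theorem, $I(\tilde v+s\psi_v)=0$ for some $s$ in this interval. By minimality of $u$,
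\[
S(u)\le S(\tilde v+s\psi_v)\le S(v)+s_0|\mathcal P(v)|\qquad\text{for all }v\in\mathcal U .
\]
For small $\eps>0$, the initial datum $u+\eps\psi$ has action smaller than $S(u)$, and the action is conserved. If the solution stayed in $\mathcal U$ for all $t>0$, then $\mathcal P(v(t))$ would keep one sign and stay away from zero. By \eqref{eq:virial}, $\mathcal A$ would be unbounded on $\mathcal U$, which is false. Hence $u$ is unstable.
\end{proof}

\begin{remark}\label{rem:ratio}
Let $2<p<6$, let $\G$ be as in this section, and let $(u^\lambda)$ be a $C^1$ curve of Nehari minimizers whose mass decreases on $[\mu_1,\mu_2]$. Set $D(\lambda)=\|u^\lambda\|_p^p$ and $\gamma=\gamma(0)>1$. Rearrangement onto the half-line \cite{AST} and comparison with the soliton give
\[
N_0\lambda^\gamma\le D(\lambda)\le2N_0\lambda^\gamma .
\]
By \eqref{eq:mass}, $D$ is concave on $[\mu_1,\mu_2]$ and $\lambda D'\le\frac pqD$. Hence $D(\mu_2)\le\frac pq\frac{\mu_2}{\mu_1}D(\mu_1)$, and so
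\[
\left(\frac{\mu_2}{\mu_1}\right)^{\frac{6-p}{2(p-2)}}\le\frac{2p}{p-2}.
\]
Thus, on graphs with half-lines, long intervals of instability can only be carried by action ground-states which are not Nehari minimizers.
\end{remark}

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}
\bibitem{AST} R. Adami, E. Serra, P. Tilli, NLS ground states on graphs, \emph{Calc. Var. Partial Differential Equations} 54 (2015).
\bibitem{ACT1} F. Agostinho, S. Correia, H. Tavares, Classification and stability of positive solutions to the NLS equation on the $\mathcal T$-metric graph, arXiv:2306.13521.
\bibitem{ACT3} F. Agostinho, S. Correia, H. Tavares, Stability transitions of NLS action ground-states on metric graphs, arXiv:2506.23166.
\bibitem{CFN} C. Cacciapuoti, D. Finco, D. Noja, Ground state and orbital stability for the NLS equation on a general starlike graph with potentials, \emph{Nonlinearity} 30 (2017).
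\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, AMS, 2003.
\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, Spectra of linearized operators for NLS solitary waves, \emph{SIAM J. Math. Anal.} 39 (2007).
\bibitem{CdV} Y. Colin de Verdi\`ere, Construction de laplaciens dont une partie finie du spectre est donn\'ee, \emph{Ann. Sci. \'Ecole Norm. Sup.} 20 (1987).
\bibitem{DDGS} C. De Coster, S. Dovetta, D. Galant, E. Serra, On the notion of ground state for nonlinear Schr\"odinger equations on metric graphs, \emph{Calc. Var. Partial Differential Equations} 62 (2023).
\bibitem{D} S. Dovetta, Non-uniqueness of normalized ground states for nonlinear Schr\"odinger equations on metric graphs, arXiv:2409.04098.
\bibitem{DG} S. Dovetta, L. Guo, Uniqueness and non-uniqueness of least energy normalized solutions for nonlinear Schr\"odinger equations on compact metric graphs, arXiv:2608.23710.
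\bibitem{DSTe} S. Dovetta, E. Serra, L. Tentarelli, Non-uniqueness of normalized NLS ground states on polygons with homogeneous Neumann boundary conditions, arXiv:2503.15142.
\bibitem{DST} S. Dovetta, E. Serra, P. Tilli, Uniqueness and non-uniqueness of prescribed mass NLS ground states on metric graphs, \emph{Adv. Math.} 374 (2020).
\bibitem{GR} J. M. Gon\c calves Ribeiro, Instability of symmetric stationary states for some nonlinear Schr\"odinger equations with an external magnetic field, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 54 (1991).
\bibitem{GSS} M. Grillakis, J. Shatah, W. Strauss, Stability theory of solitary waves in the presence of symmetry I, \emph{J. Funct. Anal.} 74 (1987).
\bibitem{HR} J. K. Hale, G. Raugel, Reaction-diffusion equation on thin domains, \emph{J. Math. Pures Appl.} 71 (1992).
\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Rational Mech. Anal.} 105 (1989).
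\bibitem{NP} D. Noja, D. E. Pelinovsky, Standing waves of the quintic NLS equation on the tadpole graph, \emph{Calc. Var. Partial Differential Equations} 59 (2020).
\bibitem{NTV} B. Noris, H. Tavares, G. Verzini, Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains, \emph{Anal. PDE} 7 (2014).
\end{thebibliography}

\end{document}
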